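\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corintro}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\ex}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\der}{\partial}
\newcommand{\Fc}{F^{\mathrm c}}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\ddeg}{ddeg}
\DeclareMathOperator{\Ri}{Ri}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
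\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\begin{document}

\title{A short proof that maximal Hardy fields are $H$-closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aschenbrenner, van den Dries, and van der Hoeven that the differentially maximal Hardy fields are the $H$-closed Hardy fields containing $\R$. It needs neither their normalization theory nor uniform distribution, and it includes a proof of $\omega$-freeness.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Bourbaki~\cite{Bou} distilled from Hardy's work on orders of infinity the notion of a \emph{Hardy field}: a field of germs at $+\infty$ of real functions that is closed under differentiation. No differential polynomial in such germs can oscillate, so adjoining a solution of a differential equation to a Hardy field is a delicate matter. For equations of order~$1$ and certain equations of order~$2$, see Rosenlicht~\cite{Ros} and Boshernitzan~\cite{Bos}. The general case was settled by Aschenbrenner, van den Dries, and van der Hoeven~\cite{max}, building on their book~\cite{ADH}.

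Call a Hardy field \emph{d-maximal} if none of its proper Hardy field extensions is differentially algebraic over it. An $H$-field is \emph{$H$-closed} if it is Liouville closed, $\omega$-free, and newtonian; these terms are recalled in Section~\ref{sec:prelim}. The main result of~\cite{max}, Theorem~11.19 there, is the following.

\begin{theoremA}
The d-maximal Hardy fields are exactly the $H$-closed Hardy fields that contain $\R$.
\end{theoremA}

\noindent
Its principal consequences, also from~\cite{max}, are these.

\begin{corintro}\label{cor:1}
Every Hardy field $H$ has an $H$-closed Hardy field extension that is differentially algebraic over $H$. If the germs in $H$ are smooth, or analytic, then so are the germs in any such extension.
\end{corintro}

\begin{corintro}\label{cor:2}
As an ordered differential field, each maximal Hardy field is elementarily equivalent to the field $\T$ of transseries.
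\end{corintro}

\begin{corintro}\label{cor:3}
If a differential polynomial over a Hardy field $H$ takes values of opposite signs at $f,g\in H$, then it has a zero between $f$ and $g$ in some Hardy field extension of $H$.
\end{corintro}

\noindent
The proof of Theorem~A in~\cite{max} takes eleven sections and rests on the normalization theory of the monograph~\cite{norm} and on the main theorem of~\cite{omega}. The proof below uses none of this. It relies on classical facts about germs and on algebraic results from~\cite{ADH} which also underlie the original proof; these are stated in Section~\ref{sec:prelim}.

\subsection*{Synopsis of the proof}
Let $H$ be d-maximal and $K=H[i]$. In Section~\ref{sec:two} a Rolle argument shows that a solution of an equation $u''\in H(u)$ lies in $H$ as soon as it is comparable with all elements of $H$. This one criterion gives both the $\omega$-freeness of $H$ and the solvability in $K$ of linear equations of order~$1$.

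Suppose $H$ is not newtonian. In Section~\ref{sec:completion} we take an element of least order among those that are missing from $K$ but lie in an immediate extension. Newton's method shows that it is a limit of elements of $K$ once we discard everything smaller than a suitable convex subgroup of the value group. Taking real parts gives an element $b$ in the completion of the corresponding residue field $F$ of $H$, with $b\notin F$, whose linearization is a product of operators of order~$1$.

At this point we abandon the equation we started from. Instead of normalizing it, we lift a minimal annihilator of $b$ from $F$ to $H$. As $h\in H$ tends to $b$, the translates by $h$ of the lifted equation converge, so all the inequalities needed for a contraction argument hold by continuity. This yields a real solution $y$. It remains to see that $y$ follows $b$ to \emph{every} precision. That comes from an a priori estimate with the weights $w+\varepsilon w_0$, where $\varepsilon\to0$ (Lemma~\ref{lem:apriori}). This estimate takes the place of the ultimate and repulsive-normal slots, the universal exponential extension, and the uniform distribution theory used in~\cite{max}. In Section~\ref{sec:ext} we conclude that $y$ generates a proper Hardy field extension of $H$, a contradiction.

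\subsection*{Previous work}
The closest work is~\cite{max,norm}, with its precursor~\cite{vdH09}. From there we take the choice of a minimal counterexample over $H[i]$ to make operators split, the approximation of that counterexample in the completion of a residue field, the transfer of splittings to real parts, and the inversion of split operators by integrating from a finite point or from infinity. Thus Section~\ref{sec:completion} consists of direct proofs for variants of steps in~\cite{norm}, and Lemma~\ref{lem:real} is a form of \cite[5.1.37]{ADH}. The germ used in Proposition~\ref{prop:omega} and the estimate of its growth go back to~\cite{omega}. Lemma~\ref{lem:osc} is due to Boshernitzan~\cite{Bos}. Lemma~\ref{lem:criterion} is in the spirit of \cite{Bos,Ros}, and we claim no novelty for it. The dichotomy with an integrable perturbation in Section~\ref{sec:weights} is modeled on Levinson's method~\cite{Lev}. What we add is the lifting argument of Section~\ref{sec:ext}, the use of Lemma~\ref{lem:apriori} in it, and the reduction of $\omega$-freeness to Lemma~\ref{lem:criterion}.

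\subsection*{Notations and conventions}
Our terminology is that of~\cite{ADH}, and ``d-algebraic'' stands for ``differentially algebraic''. We write $f^\dagger=f'/f$. For a differential polynomial $P$ we put $P_{+a}=P(a+Y)$ and $P_{\times a}=P(aY)$; its homogeneous part of degree $d$ is $P_d$, and $P_{>1}=\sum_{d>1}P_d$. We identify $\sum a_jY^{(j)}$ with the operator $\sum a_j\der^j$. An operator \emph{splits} over a differential field if it has the form $f(\der-g_s)\cdots(\der-g_1)$ with $f\ne0$ and $g_1,\dots,g_s$ in that field.

Let $c$ be d-algebraic over a differential field $E$. Its \emph{order} over $E$ is the least order $s$ of a nonzero $P\in E\{Y\}$ with $P(c)=0$. Such a $P$ of order $s$ and of least degree in $Y^{(s)}$ is called a \emph{minimal annihilator} of $c$. Then $(P_{+c})_1$ is an operator of order $s$, with leading coefficient $(\partial P/\partial Y^{(s)})(c)\neq0$; we call it a \emph{linearization} of $c$ over $E$.

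\section{Preliminaries}\label{sec:prelim}

\subsection*{Germs}
Let $\Cc^n$ be the ring of germs at $+\infty$ of real functions of class $C^n$, let $\Cc=\Cc^0$, and let $x$ be the germ of the identity. For germs, real or complex, $f\preceq g$ means $f=O(g)$ and $f\prec g$ means $f=o(g)$. A subfield of $\Cc$ is a \emph{Hausdorff field}; thus a Hardy field is a Hausdorff field $H\subseteq\Cc^1$ with $H'\subseteq H$. It is ordered by eventual comparison, and $\preceq$ defines a valuation $v$ on $H$ and on $H[i]$. In a Hardy field, $f\preceq1$ implies $f'\prec1$, and $0<f\prec g$ implies $f^\dagger<g^\dagger$. We use the following classical facts \cite{Bou,Hau,Ros}, which are collected in \cite[Sections 2--4]{omega}.

\begin{enumerate}
\item[(H1)] The germs in $\Cc$ that are algebraic over a given Hausdorff field form a real closed Hausdorff field.
\item[(H2)] A d-maximal Hardy field contains $\R(x)$ and is \emph{Liouville closed}: it is real closed, and closed under $\exp$ and under integration.
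\item[(H3)] Let $H$ be a Hardy field and $\ell\in H$, $\ell>\R$. Then $f\mapsto f\circ\ell^{\operatorname{inv}}$ is an isomorphism of $H$, equipped with the derivation $(1/\ell')\der$, onto a Hardy field. It sends $\ell$ to $x$, and the image is d-maximal if $H$ is.
\end{enumerate}
We refer to the passage to the image in (H3) as \emph{taking $\ell$ as the new variable}.

\subsection*{Asymptotic fields}
\emph{In the rest of this section $K$ is an ungrounded d-valued field of $H$-type with small derivation and divisible value group $\Gamma\ne\{0\}$.} Examples are $H$ and $H[i]$, for a Liouville closed Hardy field $H\supseteq\R$. An \emph{immediate extension} of $K$ will always be an asymptotic one; it satisfies the same assumptions and has the same constants as $K$. For $P\in K\{Y\}$ we let $vP$ be the least valuation of a coefficient of $P$. We write $o(\gamma)$ for an element $\alpha\in\Gamma$ with $n|\alpha|<|\gamma|$ for all $n\ge1$.

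An element $\phi$ is \emph{active} if $\phi\succeq f^\dagger$ for some nonzero $f\not\asymp1$. Then $K^\phi$, which is $K$ with the derivation $\phi^{-1}\der$, has small derivation, and $P^\phi$ denotes $P$ rewritten in terms of that derivation. This rewriting respects homogeneous parts and takes $Y^{(n)}$ to $\phi^nY^{(n)}$ plus terms of lower order; if $\phi\preceq1$, then $vP^\phi\ge vP$. If $K$ contains an $x\succ1$ with $x'=1$, then $1$ is active, and $\phi\succ x^{-2}$ for all active $\phi$.

For $P\neq0$, let $\ddeg P$ be the largest $d$ with $vP_d=vP$. The \emph{Newton degree} $\ndeg P$ is the common value of $\ddeg P^\phi$ for all sufficiently small active $\phi$. We have $\ndeg P_{+h}=\ndeg P$ for $h\preceq1$. (See \cite[5.7, 11.1, 11.2]{ADH}.) The field $K$ is \emph{newtonian} if each $P$ of Newton degree $1$ has a zero $\preceq1$ in $K$. With $\omega(z)=-2z'-z^2$, it is \emph{$\omega$-free} if for each $f\in K$ some $g\succ1$ in $K$ satisfies $f-\omega(-g^{\dagger\dagger})\succeq(g^\dagger)^2$. Both properties pass to $K^\phi$.

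Here is what we need from~\cite{ADH}; most of it is also restated in~\cite{PC}.

\begin{enumerate}
\item[(A1)] If $P\neq0$ is homogeneous of degree $d$ and $0\ne\fm\not\asymp1$, then $vP_{\times\fm}=vP+d\,v\fm+o(v\fm)$. In particular, $v(\fm^{(j)})\ge v\fm+o(v\fm)$. \cite[6.1.3]{ADH}
\item[(A2)] If $K$ is $\omega$-free, then so is every immediate d-algebraic extension of $K$, and some such extension is newtonian. \cite[13.6.1, 14.0.1]{ADH}
\item[(A3)] If $K$ is $\omega$-free and newtonian with algebraically closed constant field, then every $P\in K\{Y\}\setminus K$ has a zero in $K$. \cite[14.5.3]{ADH}
\item[(A4)] Let $K$ be $\omega$-free and let $P$ be a minimal differential polynomial of a divergent pc-sequence $(a_\rho)$ in $K$. Then $P$ vanishes at a pseudolimit of $(a_\rho)$ in some immediate extension of $K$, and $\ndeg\,(P_{+a_\rho})_{\times(a_{\rho+1}-a_\rho)}=1$ for large $\rho$. \cite[11.4.8, 11.4.13, 14.5.1]{ADH}
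\item[(A5)] If $H$ is an $\omega$-free real closed $H$-field, then $H[i]$ is $\omega$-free, and for each immediate extension $\widehat H$ of $H$, the field $\widehat H[i]$ is an immediate extension of $H[i]$. \cite[10.5.8, 10.5.15, 11.7.23]{ADH}
\item[(A6)] An $H$-closed field has no proper d-algebraic $H$-field extension with the same constants. \cite[16.0.3]{ADH}
\end{enumerate}

\noindent
We record two easy consequences.

\begin{lemma}\label{lem:quasilinear}
Suppose $K$ is $\omega$-free and some $c\notin K$ in an immediate extension of $K$ has order $r$ over $K$. Then there are $P\in K\{Y\}$ of order $\le r$ and $a\notin K$ in an immediate extension of $K$ such that $\ndeg P=1$, $P(a)=0$, and $a\preceq1$.
\end{lemma}

\begin{proof}
Take a divergent pc-sequence $(a_\rho)$ in $K$ with pseudolimit $c$. Along some equivalent pc-sequence, the values of a minimal annihilator of $c$ pseudoconverge to~$0$ \cite[11.3.8]{ADH}. So $(a_\rho)$ has a minimal differential polynomial $G$ of order $\le r$. Let $c_1$ be a zero of $G$ as in (A4). For large $\rho$ and $\fm=a_{\rho+1}-a_\rho$ we can take $P=(G_{+a_\rho})_{\times\fm}$ and $a=(c_1-a_\rho)/\fm$.
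\end{proof}

\begin{lemma}\label{lem:hensel}
Suppose $K$ is newtonian. Let $G\in K\{Y\}$ with $G_1\ne0$, and let $\gamma>0$ in $\Gamma$. Assume there are arbitrarily small active $\phi$ with
\[
vG(0)\ \ge\ vG_1^\phi+\tfrac54\gamma,\qquad vG_{>1}^\phi\ \ge\ vG_1^\phi-\tfrac12\gamma .
\]
Then $G$ has a zero $u\in K$ with $vu\ge\gamma$.
\end{lemma}

\begin{proof}
Take $\fm$ with $v\fm=\gamma$. By (A1) in $K^\phi$, the part of degree $1$ of $G^\phi_{\times\fm}$ has valuation $vG_1^\phi+\gamma+o(\gamma)$, while all other parts have valuation $\ge vG_1^\phi+\frac54\gamma$. Hence $\ndeg G_{\times\fm}=1$.
\end{proof}

\subsection*{Riccati polynomials}
Define $R_0=1$ and $R_{n+1}=ZR_n+R_n'$ in $\mathbb Q\{Z\}$. For a monic operator $A=\sum a_n\der^n$ of order $s\ge1$, put $\Ri(A)=\sum a_nR_n$. Then $\Ri(A)(g)=0$ iff $\der-g$ is a right factor of $A$ \cite[5.8]{ADH}. By induction on $n$ we see that $\Ri(A)-Z^s$ has degree $<s$, and that $\Ri(A)-Z^{(s-1)}$ involves only the $Z^{(j)}$ with $j<s-1$.

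\section{Equations of Order at Most Two}\label{sec:two}

\subsection*{A criterion for generating a Hardy field}
Call a germ in $\Cc$ \emph{non-oscillating} if it is eventually positive, eventually negative, or zero. A germ $u\in\Cc$ is \emph{comparable} with a Hausdorff field $E$ if $u-h$ is non-oscillating for all $h\in E$. If $E$ is real closed, then such a $u$ generates a Hausdorff field $E(u)$, since each nonzero polynomial over $E$ is a product of a constant, factors $Y-h$, and factors $(Y-g)^2+h^2$ with $h\neq0$. We also note, for $w\in\Cc^1$ and $\beta\in\Cc$:
\begin{equation}\label{eq:rolle}
w'+\beta w\text{ is non-oscillating}\quad\Longrightarrow\quad w\text{ is non-oscillating.}
\end{equation}
Indeed, $w\exp\int\beta$ is then eventually strictly monotone or constant.

\begin{lemma}\label{lem:criterion}
Let $H$ be a real closed Hardy field, and let $u\in\Cc^2$ be comparable with $H$, with $u''\in H(u)$. Then $u$ and $u'$ generate a Hardy field over $H$.
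\end{lemma}

\begin{proof}
Let $E\subseteq\Cc$ be the real closure of $H(u)$ given by (H1). The elements of $H(u)$ lie in $\Cc^1$ and have their derivatives in $H(u)+H(u)u'$. Each $\varphi\in E$ is a simple root of a polynomial over $H(u)$, so by the Implicit Function Theorem, $\varphi\in\Cc^1$ and $\varphi'=\alpha+\beta u'$ with $\alpha,\beta\in E$. For $w=u'-\varphi$ this gives
\[
w'+\beta w\ =\ u''-\alpha-\beta\varphi\ \in\ E .
\]
By \eqref{eq:rolle}, $u'$ is comparable with $E$. So $E(u')$ is a Hausdorff field, and its subfield $H(u,u')$ is closed under differentiation.
\end{proof}

\noindent
\emph{In the rest of this section $H$ is a d-maximal Hardy field and $K=H[i]$.} Thus every $u$ as in Lemma~\ref{lem:criterion} belongs to $H$.

\subsection*{Proof of $\omega$-freeness}

\begin{prop}\label{prop:omega}
$H$ is $\omega$-free.
\end{prop}

\begin{proof}
Suppose $f\in H$ satisfies $f-\omega(-g^{\dagger\dagger})\prec(g^\dagger)^2$ for all $g\succ1$ in $H$. Take solutions $y_1,y_2\in\Cc^2$ of $4y''+fy=0$ with Wronskian $1$, and put $u=(y_1^2+y_2^2)^{1/2}$. From $u^2\big((y_1')^2+(y_2')^2\big)=(uu')^2+1$ we obtain the Ermakov--Pinney equation
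\[
u''\ =\ u^{-3}-fu/4 .
\]
Let $g\in H$, $g>\R$. Put $\phi=g^\dagger$ and $p=\phi^{-1/2}$, so $4p''/p=-\omega(-\phi^\dagger)$. Write $y_j=p\cdot(w_j\circ\log g)$. Then $w_1,w_2$ have Wronskian $1$ and solve $w''+qw=0$, where
\[
q\circ\log g\ =\ \frac{f-\omega(-\phi^\dagger)}{4\phi^2}\ \prec\ 1 .
\]
Eventually $|q|\le1/16$, and then $W=(w')^2+w^2/16$ satisfies $W'\le|ww'|/4\le W/2$ for each solution $w$. Hence $w_j^2,(w_j')^2\preceq\ex^{x/2}$. The value of the Wronskian gives $(w_1^2+w_2^2)\big((w_1')^2+(w_2')^2\big)\ge1$, so $\ex^{-x/2}\preceq w_1^2+w_2^2\preceq\ex^{x/2}$. Therefore $\phi g^{-1/2}\preceq u^{-2}\preceq\phi g^{1/2}$, and thus
\[
g'/g^2\ \prec\ u^{-2}\ \prec\ g'\qquad\text{for all $g>\R$ in $H$.}
\]
Each positive element of $H$ has an antiderivative in $H$ that tends to $+\infty$ or to $0$, and so has the form $g'$ or $g'/g^2$ with $g>\R$ in $H$. It follows that $u\prec h$ or $u\succ h$, for each $h\in H^\times$. So $u$ is comparable with $H$ but not in $H$, contradicting Lemma~\ref{lem:criterion}.
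\end{proof}

\subsection*{Linear equations of order one over $K$}

\begin{lemma}\label{lem:osc}
For each $f\in H$ there is a $u\in H$ with $u''+u=f$.
\end{lemma}

\begin{proof}
Suppose not; then $e_h:=f-h''-h\ne0$ for all $h\in H$. If $u\in\Cc^2$ solves the equation, then $z=u-h$ solves $z''+z=e_h$. By Lemma~\ref{lem:criterion} it suffices to find a solution $u$ that is comparable with $H$.

Assume first that $e_{h_0}\prec1$ for some $h_0\in H$. Whenever $e_h\prec1$, the germ $|e_h|$ decreases strictly to $0$, and the only solution $z\prec1$ of $z''+z=e_h$ is given by
\[
z_h(t)\ =\ \int_0^\infty e_h(t+\tau)\sin\tau\,d\tau .
\]
Cutting the integral at the multiples of $\pi$ gives an alternating series, so $z_h$ eventually has the sign of $e_h$. Put $u=h_0+z_{h_0}$ and let $h\in H$. If $h-h_0\succeq1$, then $u-h\sim h_0-h$. If $h-h_0\prec1$, then $e_h\prec1$ and $u-h\prec1$, so $u-h=z_h$. In both cases $u-h$ is non-oscillating.

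Now assume $e_h\succeq1$ for all $h\in H$. Since $e_{h+e_h}=-e_h''$, we then have $e_h'\succ1$ for all $h$. Let $u$ be any solution and $h\in H$; say $e_h'$ is positive and increases to $+\infty$ on $[t_0,+\infty)$. Variation of constants and integration by parts give, for large $t$,
\[
(u-h)(t)\ =\ O(1)+\int_{t_0}^t\big(1-\cos(t-\tau)\big)e_h'(\tau)\,d\tau\ \ge\ O(1)+2\pi e_h'(t-2\pi).
\]
So $u-h\to+\infty$. Likewise $u-h\to-\infty$ if $e_h'<0$.
\end{proof}

\begin{lemma}\label{lem:exp}
If $\theta\in K$ and $\Im\theta\preceq1$, then $\ex^\theta\in K$.
\end{lemma}

\begin{proof}
By (H2) it is enough to show that $\ex^{2i\beta}\in K$ for $\beta\prec1$ in $H$. The germ $u=\tan\beta$ satisfies $u'=\beta'(1+u^2)$. For $h\in H$ and $w=u-h$ we get $w'-\beta'(u+h)w\in H$. So $u$ is comparable with $H$ by \eqref{eq:rolle}, and $H(u)$ is a Hardy field. Hence $u\in H$ and $\ex^{2i\beta}=(1+iu)/(1-iu)\in K$.
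\end{proof}

\begin{cor}\label{cor:linear}
Let $f,g\in K$. The equation $y'-gy=f$ has a solution in $K$, and each of its solutions in an immediate extension of $K$ lies in $K$.
\end{cor}

\begin{proof}
Take $\theta=\alpha+i\beta$ with $\alpha,\beta\in H$ and $\theta'=g$. If $\beta\preceq1$, then $\ex^\theta\int\ex^{-\theta}f$ is a solution in $K$. Suppose $\beta\succ1$. Dividing the unknown by $\ex^\alpha$ and conjugating if necessary, we arrange $\alpha=0$ and $\beta>\R$. Taking $\beta$ as the new variable we arrange $g=i$. Lemma~\ref{lem:osc} gives $u\in K$ with $u''+u=f$, and $u'+iu$ is a solution.

For the second claim we may now assume $f=0$. Let $y\neq0$ be a solution in an immediate extension. Dividing $y$ by an element of $K^\times$, which changes $g$, we arrange $y=1+\varepsilon$ with $\varepsilon\prec1$; we may assume $\varepsilon\ne0$. Choose $\theta\in K$ with $\theta'=g$ and $\theta\not\asymp1$. Then $\theta'\asymp\varepsilon'$, so $\theta\asymp\varepsilon\prec1$ and $\ex^\theta\in K$. As $y/\ex^\theta$ is a constant, $y\in K$.
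\end{proof}

\section{Approximation in a Residue Field}\label{sec:completion}

\subsection*{Residue fields and their completions}
\emph{In this subsection $H\supseteq\R$ is a Liouville closed Hardy field, $K=H[i]$, and $\Delta\ne\{0\}$ is a convex subgroup of their value group $\Gamma$.} Let $M$ be $H$, $K$, or an immediate extension of $K$. Call $f\in M$ \emph{moderate} if $vf\ge\delta$ for some $\delta\in\Delta$. The moderate elements form a valuation ring. Its residue field $\dot M$ is a valued field with value group $\Delta$, and $\dot f$ denotes the residue of $f$. By (A1), this ring and its maximal ideal are closed under the derivation, and the induced derivation on $\dot M$ is continuous.

Limits of moderate elements always refer to their residues: $h\to b$ means that $v(\dot h-b)$ eventually exceeds any given element of $\Delta$. In that case $G(h)\to\dot G(b)$, for each differential polynomial $G$ with moderate coefficients.

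Put $F=\dot H$ and let $\Fc$ be the completion of $F$. The derivation extends to $\Fc$ by continuity. The field $\dot K=F[i]$ is algebraically closed, and its completion is $\Fc[i]$.

\begin{lemma}\label{lem:real}
Suppose $c\in\Fc[i]$ is d-algebraic over $F[i]$, with a linearization that splits over $\Fc[i]$. Then $b=\Re c$ is d-algebraic over $F$, and its linearizations over $F$ split over $\Fc[i]$.
\end{lemma}

\begin{proof}
Put $U=\Fc[i]$ and $E=F[i]$. The $U$-linear space $\Omega_{U/E}$ of K\"ahler differentials is a left $U[\der]$-module with $\der(\dd f)=\dd(f')$; see~\cite{Joh}. Let $f\in U$ have order $s$ over $E$, with minimal annihilator $P$ and linearization $L=(P_{+f})_1$. Applying $\dd$ to $P(f)=0$ gives $L\,\dd f=0$. Since $f,\dots,f^{(s-1)}$ are algebraically independent over $E$, their differentials are linearly independent. Hence
\[
M_f\ :=\ U[\der]\,\dd f\ \cong\ U[\der]/U[\der]L .
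\]
Left ideals of $U[\der]$ are principal, so $L$ splits over $U$ iff all composition factors of $M_f$ have dimension $1$ over $U$.

This condition holds for $f=c$ and, by complex conjugation, for $f=\bar c$. Now $b=(c+\bar c)/2$ is d-algebraic over $E$, and $M_b\subseteq M_c+M_{\bar c}$. By Jordan--H\"older the condition holds for $f=b$. Finally, if a differential polynomial over $E$ vanishes at $b$, then so do its real and imaginary parts. So $b$ is d-algebraic over $F$, and a minimal annihilator of $b$ over $F$ is also one over $E$.
\end{proof}

\subsection*{A missing element of least order}
\emph{In the rest of this section $H$ is a d-maximal Hardy field that is not newtonian, and $K=H[i]$.} By Proposition~\ref{prop:omega}, (A2), and (A5), $K$ is $\omega$-free and has a proper immediate d-algebraic extension. Let $r$ be the least order over $K$ of an element $\notin K$ in such an extension; $r\ge1$ since $K$ is algebraically closed. Take $P$ and $a$ as in Lemma~\ref{lem:quasilinear}, and use (A2) to obtain an immediate $\omega$-free newtonian extension $\widehat K$ of $K$ containing $a$. By the choice of $r$,
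\begin{equation}\label{eq:minimal}
\text{each element of $\widehat K$ of order $<r$ over $K$ lies in $K$.}
\end{equation}

\begin{lemma}\label{lem:linclosed}
If $A\in K[\der]$ is nonzero of order $\le r$, $y\in\widehat K$, and $A(y)\in K$, then $y\in K$.
\end{lemma}

\begin{proof}
We use induction on the order of $A$, which we may take to be monic of positive order. By (A3), $\Ri(A)$ has a zero $g\in\widehat K$, and $g\in K$ by \eqref{eq:minimal}. So $A=B(\der-g)$ with $B\in K[\der]$. Then $y'-gy\in K$ by induction, and $y\in K$ by Corollary~\ref{cor:linear}.
\end{proof}

\noindent
The set $V=\{v(a-h):h\in K\}$ is downward closed in $\Gamma$ and has no largest element, because $\widehat K$ is an immediate extension of $K$ and $a\notin K$. As $a\preceq1$, it has positive elements.

\begin{lemma}\label{lem:newton}
If $0<\gamma\in V$, then $\frac32\gamma\in V$.
\end{lemma}

\begin{proof}
Take $h\in K$ such that $z=a-h$ has valuation $\gamma$, and write $P_{+h}=P(h)+L+R$ with $L=(P_{+h})_1$. Since $h\preceq1$ we have $\ndeg P_{+h}=1$. So $L\ne0$, and $vR^\phi>vL^\phi$ for all sufficiently small active $\phi\in K$. For such $\phi$, (A1) gives
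\[
v\big(R(z)\big)\ \ge\ vR^\phi_{\times z}\ \ge\ vL^\phi+\tfrac{15}{8}\gamma .
\]
Lemma~\ref{lem:hensel}, applied in $\widehat K$ to $L-R(z)$ and $\frac32\gamma$, yields $u\in\widehat K$ with $L(u)=R(z)$ and $vu\ge\frac32\gamma$. Now $L(z+u)=-P(h)\in K$, so $z+u\in K$ by Lemma~\ref{lem:linclosed}. Hence $a+u\in K$, and $vu\in V$.
\end{proof}

\noindent
Consequently $\Delta:=\{\gamma\in\Gamma:|\gamma|\in V\}$ is a nontrivial convex subgroup of $\Gamma$ that is cofinal in $V$. Choose $\ell>\R$ in $H$ with $v\ell\in\Delta$ and take $\ell$ as the new variable, multiplying the derivation of $\widehat K$ by $1/\ell'$ as well. This affects neither $V$, nor the orders of elements, nor the stated properties of $\widehat K$. \emph{So from now on $vx\in\Delta$.}

We use the notation of the previous subsection for this $\Delta$. Let $E$ be the closure of $\dot K$ in the residue field of $\widehat K$. It is a valued differential field in which $\dot K$ is dense, so we may regard it as a differential subfield of $\Fc[i]$. Since $\Delta$ is cofinal in $V$,
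\[
\dot a\in E\setminus\dot K .
\]
Scaling $P$ so that $vP=0$ and taking residues shows that $\dot a$ has order $\le r$ over $\dot K$.

\begin{lemma}\label{lem:split}
Every monic $A\in E[\der]$ of order $\le r$ splits over $E$.
\end{lemma}

\begin{proof}
Let $A$ have order $s$ with $1\le s\le r$. By induction it is enough to find a zero of $\Ri(A)$ in $E$. Lift $A$ to a monic $\widehat A\in\widehat K[\der]$ with moderate coefficients, and use (A3) to get a zero $g\in\widehat K$ of $\Ri(\widehat A)$. Then $g$ is moderate: otherwise, by (A1), the term $g^s$ of $\Ri(\widehat A)(g)$ would strictly dominate all the others. It remains to show that $\dot g\in E$.

Let $B\in K[\der]$ be monic of order $s$, with moderate coefficients tending to those of $A$, and put $G=\Ri(B)_{+g}$. Then $G(0)\to0$, and the coefficients of $G$ converge. So we can fix $\delta\in\Delta$ with $\delta\ge v(x^{-2s})$ such that $vG\ge-\delta$ for all $B$ close to $A$. Let $\phi\preceq1$ be active. The coefficient of $Z^{(s-1)}$ in $G_1^\phi$ is $\phi^{s-1}$, and $\phi\succ x^{-2}$, so
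\[
vG_1^\phi\ \le\ \delta,\qquad vG_{>1}^\phi\ \ge\ -\delta .
\]
Given $\gamma\in\Delta$ with $\gamma\ge4\delta$, take $B$ so close to $A$ that also $vG(0)\ge2\gamma$. Lemma~\ref{lem:hensel} gives a zero $u\in\widehat K$ of $G$ with $vu\ge\gamma$. Then $g+u$ is a zero of $\Ri(B)$, so $g+u\in K$ by \eqref{eq:minimal}. As $\gamma$ was arbitrarily large, $\dot g\in E$.
\end{proof}

\begin{cor}\label{cor:b}
Some $b\in\Fc\setminus F$ is d-algebraic over $F$, with a linearization that splits over $\Fc[i]$.
\end{cor}

\begin{proof}
Choose $c\in\{\dot a,i\dot a\}$ with $\Re c\notin F$. A linearization of $c$ over $\dot K$ lies in $E[\der]$ and has order $\le r$. Apply Lemmas~\ref{lem:split} and~\ref{lem:real}.
\end{proof}

\section{Weights}\label{sec:weights}

\noindent
\emph{In this section $I=[t_0,+\infty)$ with $t_0\ge2$, the functions $d_1,\dots,d_s\colon I\to\C$ are continuous, and $J\subseteq\{1,\dots,s\}$.} We give $\C^{1+s}$ the maximum norm $|\cdot|$. A \emph{chain} is a continuous map $\bz=(z_0,\dots,z_s)\colon I\to\C^{1+s}$ such that $z_0,\dots,z_{s-1}$ are of class $C^1$ and
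\[
z_{k-1}'\ =\ d_kz_{k-1}+x^{-2}z_k\qquad(k=1,\dots,s).
\]
A \emph{weight} is a positive function $w$ of class $C^1$ on $I$ with
\[
\Re d_k\le w^\dagger\quad\text{for }k\in J,\qquad\Re d_k\ge w^\dagger\quad\text{for }k\notin J .
\]
If $w,w_0$ are weights and $\varepsilon>0$, then $w+\varepsilon w_0$ is a weight, since its logarithmic derivative is pointwise a convex combination of $w^\dagger$ and $w_0^\dagger$.

Put $\|f\|_w=\sup_I|f|/w$ and $\Phi_k(t,\tau)=\exp\int_\tau^td_k$. For each weight $w$,
\begin{equation}\label{eq:kernel}
|\Phi_k(t,\tau)|\ \le\ w(t)/w(\tau)\qquad\text{if $k\in J$, $\tau\le t$, or if $k\notin J$, $\tau\ge t$.}
\end{equation}
Note also that $\int_I\tau^{-2}\,d\tau\le\frac12$.

\begin{lemma}\label{lem:exist}
Let $w$ be a weight, and let $N(t,\zeta)\in\C$ be defined and continuous for $t\in I$ and $\zeta\in\C^{1+s}$ with $|\zeta|\le w(t)$. Suppose that on this domain
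\[
|N(t,0)|\le\tfrac12w(t),\qquad|N(t,\zeta)-N(t,\zeta^*)|\le\tfrac12|\zeta-\zeta^*| .
\]
Then there is a chain $\bz$ with $|\bz|\le w$ and $z_s(t)=N\big(t,\bz(t)\big)$ on $I$.
\end{lemma}

\begin{proof}
For continuous $f$ with $\|f\|_w<\infty$ put $\Lambda_kf(t)=\int^t\Phi_k(t,\tau)\tau^{-2}f(\tau)\,d\tau$, integrating from $t_0$ if $k\in J$ and from $+\infty$ if $k\notin J$. Then $(\Lambda_kf)'=d_k\Lambda_kf+x^{-2}f$, and $\|\Lambda_kf\|_w\le\frac12\|f\|_w$ by \eqref{eq:kernel}. So
\[
\bz\ \mapsto\ \big(\Lambda_1z_1,\dots,\Lambda_sz_s,N(\cdot,\bz)\big)
\]
is a contraction of the complete metric space of continuous $\bz$ with $\|\bz\|_w\le1$. Its fixed point is the desired chain.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $w,w_0$ be weights, and let $\bz$ be a chain with $|\bz|\prec w_0$ and $|z_s|\le\frac12|\bz|+w$ on $I$. Then $|\bz|\preceq w$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put $w_\varepsilon=w+\varepsilon w_0$ and $M=\|\bz\|_{w_\varepsilon}$, which is finite. For $t,t_1\in I$,
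\[
z_{k-1}(t)\ =\ \Phi_k(t,t_1)z_{k-1}(t_1)+\int_{t_1}^t\Phi_k(t,\tau)\tau^{-2}z_k(\tau)\,d\tau .
\]
We apply \eqref{eq:kernel} to the weight $w_\varepsilon$. For $k\in J$ take $t_1=t_0$ to get $\|z_{k-1}\|_{w_\varepsilon}\le c+M/2$, where $c=|\bz(t_0)|/w(t_0)$. For $k\notin J$ let $t_1\to+\infty$; since $|\bz|\prec w_\varepsilon$, this gives $\|z_{k-1}\|_{w_\varepsilon}\le M/2$. By assumption $\|z_s\|_{w_\varepsilon}\le1+M/2$. Hence $M\le2\max(c,1)$. This bound does not depend on $\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\section{Constructing Hardy Field Extensions}\label{sec:ext}

\noindent
\emph{Until the last subsection, $H\supseteq\R$ is a Liouville closed Hardy field, $\Delta$ is a convex subgroup of its value group with $vx\in\Delta$, and $F=\dot H$. We assume that $b\in\Fc\setminus F$ is d-algebraic over $F$, with a linearization that splits over $\Fc[i]$.}

Let $\dot Q$ be the minimal annihilator giving this linearization, and let $s$ be its order. Then $s\ge1$, since $F[i]$ is algebraically closed and $b\notin F[i]$. Lift the nonzero coefficients of $\dot Q$ to obtain $Q\in H\{Y\}$, and put $S=\partial Q/\partial Y^{(s)}$. Thus
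\[
(\dot Q_{+b})_1\ =\ \dot S(b)\,(\der-\widehat g_s)\cdots(\der-\widehat g_1),\qquad\dot S(b)\ne0,\quad\widehat g_1,\dots,\widehat g_s\in\Fc[i].
\]
Let $\fM$ be the group of all $\fm>0$ in $H$ with $v\fm\in\Delta$.

\subsection*{A solution with prescribed expansion}

\begin{prop}\label{prop:solve}
There is a $y\in\Cc^s$ with $Q(y)=0$ such that for each $\fm\in\fM$, all moderate $h^*\in H$ sufficiently close to $b$ satisfy
\[
(y-h^*)^{(j)}\ \preceq\ \fm\qquad(j=0,\dots,s).
\]
\end{prop}

\begin{proof}
We let $h\in H$ and $g_1,\dots,g_s\in H[i]$ be moderate, with $h\to b$ and $g_k\to\widehat g_k$. They will be fixed in Step~3. Put
\[
d_k=g_k+\frac{2(k-1)}{x},\qquad T_0=1,\qquad T_k=x^{2k}(\der-g_k)\cdots(\der-g_1)\qquad(k=1,\dots,s).
\]
Then $T_k=x^2(\der-d_k)T_{k-1}$. So on an interval where the $d_k$ are of class $C^s$, the chains are exactly the tuples $(T_0z,\dots,T_sz)$ with $z$ of class $C^s$.

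\medskip\noindent
\emph{Step 1: the weights.} Fix moderate $\alpha_k\in H$ whose residue differs from $\lim\Re d_k$ by an element $\prec1/x$. Then $|\Re d_k-\alpha_k|\le1/x$ for $g_k$ close to $\widehat g_k$. Let
\[
J\ =\ \{k:\ \alpha_k<\fm^\dagger\text{ for all }\fm\in\fM\}.
\]
For $k\notin J$ choose $\fm_k\in\fM$ with $\alpha_k\ge\fm_k^\dagger$, and then choose $\fm_0\in\fM$ with $\fm_0\prec\fm_k/x$ for all $k\notin J$. For $\fm\in\fM$ with $\fm\preceq\fm_0$ we get
\begin{align*}
\Re d_k\ &\le\ \alpha_k+1/x\ <\ (\fm/x)^\dagger+1/x\ =\ \fm^\dagger&&(k\in J),\\
\Re d_k\ &\ge\ \alpha_k-1/x\ \ge\ (\fm_k/x)^\dagger\ >\ \fm^\dagger&&(k\notin J).
\end{align*}
Thus each such $\fm$ is a weight on some interval $[t_0,+\infty)$, for one and the same $J$.

\medskip\noindent
\emph{Step 2: uniform bounds.} For $h$ close to $b$ we have $v(S(h))=v(\dot S(b))\in\Delta$. Write
\[
x^{2s}\,Q_{+h}/S(h)\ =\ e+L+R,
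\]
where $e\in H$, $L\in H\{Y\}$ is homogeneous of degree $1$, and $R\in H\{Y\}$ has only terms of degree $\ge2$. Let $T$ be the matrix with $T\cdot(z,\dots,z^{(s)})=(T_0z,\dots,T_sz)$; it is triangular, with diagonal entries $x^{2k}$. By continuity,
\[
e\to0,\qquad T_s-L\to0\quad\text{(coefficientwise)},
\]
and the coefficients of $R$ and the entries of $T$ and $T^{-1}$ converge. So we can fix $\fw\in\fM$, $\fw\succ1$, such that these coefficients and entries are $\prec\fw$ for all sufficiently close approximations $h,g_1,\dots,g_s$. Fix also $\fn\in\fM$ with $\fn\prec\fm_0$ and $\fn\prec\fw^{-3}$.

\medskip\noindent
\emph{Step 3: a real solution.} Now fix $h,g_1,\dots,g_s$ so close to their limits that the conclusions of Steps 1 and 2 hold, and in addition
\[
e\prec\fn,\qquad T_s-L\prec\fw^{-1},\qquad\dot h^{(j)}-b^{(j)}\prec\fn/\fw\quad(j=0,\dots,s).
\]
Represent the finitely many germs involved by functions of class $C^s$ on an interval $I=[t_0,+\infty)$. A differential polynomial of order $\le s$ then becomes a function of $(t,\eta)\in I\times\C^{1+s}$. Define
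\[
N(t,\zeta)\ =\ (T_s-L)(t,\eta)-e(t)-R(t,\Re\eta),\qquad\eta:=T(t)^{-1}\zeta .
\]
For large $t$ and $|\zeta|\le\fn(t)$ we have $|\eta|\le\fw(t)\fn(t)\le1$. On this ball the first summand of $N$ has Lipschitz constant $o(\fw^{-1})\cdot\fw=o(1)$ with respect to $\zeta$, and the last has Lipschitz constant $O(\fw\cdot\fw\fn)\cdot\fw=o(1)$. Also $N(\cdot,0)=-e\prec\fn$. After increasing $t_0$, Lemma~\ref{lem:exist} therefore applies with $w=\fn$. It gives a chain $\bz=(T_0z,\dots,T_sz)$ with $|\bz|\le\fn$ and $T_sz=N(\cdot,\bz)$, that is,
\[
e+L(z)+R(\Re z)\ =\ 0 .
\]
Since $e$, $L$, $R$ are real, taking real parts shows that $y:=h+\Re z$ satisfies $Q(y)=0$.

\medskip\noindent
\emph{Step 4: all precisions.} Let $\fm\in\fM$, $\fm\preceq\fm_0$. For $h^*$ sufficiently close to $b$, the germ $p=h^*-h$ satisfies $p^{(j)}\prec\fn/\fw$ for $j\le s$, and $x^{2s}Q(h^*)/S(h)\prec\fm$. Pass to a smaller interval $I$, depending on $\fm$ and $h^*$, on which $\fm$ and $\fm_0$ are weights and the chain $\bp=(T_0p,\dots,T_sp)$ satisfies
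\[
|\bp|\le\fn,\qquad\big|T_sp-N(\cdot,\bp)\big|\ =\ \big|x^{2s}Q(h^*)/S(h)\big|\ \le\ \fm .
\]
Then $\bz-\bp$ is a chain with $|\bz-\bp|\le2\fn\prec\fm_0$ and
\[
|T_sz-T_sp|\ \le\ \tfrac12|\bz-\bp|+\fm .
\]
Lemma~\ref{lem:apriori} gives $|\bz-\bp|\preceq\fm$. Hence $(y-h^*)^{(j)}=\Re(z-p)^{(j)}\preceq\fw\fm$ for $j\le s$. Since $\fw$ is fixed and $\fm$ is arbitrarily small in $\fM$, this proves the proposition.
\end{proof}

\begin{cor}\label{cor:hardy}
Any such $y$ generates a proper d-algebraic Hardy field extension of~$H$.
\end{cor}

\begin{proof}
Call a nonzero differential polynomial \emph{reduced} if it has order $\le s$ and its degree in $Y^{(s)}$ is less than that of $Q$. We claim that $G(y)$ is a unit of $\Cc$ for each reduced $G\in H\{Y\}$. Scale $G$ so that $vG=0$. Then $\dot G$ is reduced, so $\dot G(b)\ne0$. For $h^*$ close to $b$, the valuation of $G(h^*)$ equals that of $\dot G(b)$, and the coefficients of $G_{+h^*}$ are bounded by a fixed element of $\fM$. Applying Proposition~\ref{prop:solve} with small enough $\fm$ gives $G(y)=G_{+h^*}(y-h^*)\sim G(h^*)$, which proves the claim.

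Let $D$ be the leading coefficient of $Q$ as a polynomial in $Y^{(s)}$; it is reduced. For any $G\in H[Y,\dots,Y^{(s)}]$, division by $Q$ shows that some $D^nG$ is congruent modulo $Q$ to zero or to a reduced polynomial. So each element of $H[y,\dots,y^{(s)}]$ is zero or a unit of $\Cc$, and this ring generates a Hausdorff field $H_1$. As $S$ is reduced, $S(y)$ is a unit, so $y^{(s)}\in\Cc^1$ by the Implicit Function Theorem. Differentiating $Q(y)=0$ now gives $y^{(s+1)}\in H_1$. Thus $H_1$ is a Hardy field, d-algebraic over $H$. Finally $y\notin H$, because $Y-f$ is reduced for every $f\in H$.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~A]
An $H$-closed Hardy field containing $\R$ is d-maximal by (A6). Conversely, let $H$ be d-maximal. By (H2) and Proposition~\ref{prop:omega}, $H$ contains $\R$ and is Liouville closed and $\omega$-free. Suppose it is not newtonian. After the change of variable made in Section~\ref{sec:completion}, which preserves d-maximality, Corollary~\ref{cor:b} provides $\Delta$ and $b$ as assumed at the start of the present section. Corollary~\ref{cor:hardy} then contradicts d-maximality.
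\end{proof}

\noindent
The corollaries in the introduction follow as in~\cite{max}. By Zorn, each Hardy field $H$ has a d-maximal d-algebraic Hardy field extension, which is $H$-closed by Theorem~A. If $y$ in such an extension has order $s$ over $H$, then differentiating a minimal annihilator expresses $y^{(s+1)}$ as a rational function over $H$ of $y,\dots,y^{(s)}$, with denominator eventually nonzero along $y$. So $y$ is smooth, or analytic, if the germs in $H$ are. This gives Corollary~\ref{cor:1}.

The theory of $H$-closed fields with small derivation is complete and has $\T$ as a model \cite[15.0.2, 16.6.3]{ADH}. Maximal Hardy fields are d-maximal, so Corollary~\ref{cor:2} follows. By~\cite{vdH06}, the grid-based transseries form a model of this theory in which differential polynomials have the intermediate value property. Hence every maximal Hardy field has that property, which gives Corollary~\ref{cor:3}.

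\end{document}
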